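\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LPN}{\operatorname{LPN}}

\title{Computational hardness at the satisfiability threshold of a random constraint satisfaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of random constraint satisfaction problems near the satisfiability threshold. Connamacher and Molloy introduced uniquely extendable constraints to obtain a model whose threshold is known and whose instances appear to be hard. We give a model whose threshold is known and whose hardness follows from a standard assumption, learning parity with noise (LPN). For every $\delta>0$ we construct a fixed distribution $\pi$, on constraints of constant arity over a finite spin set, for which the random problem on $n$ variables has a transition window of width at least $n^{1-\delta}$. Instances below the window are solved in polynomial time, and instances above it are refuted in polynomial time. Inside the window they are unsatisfiable with probability bounded away from zero, and close to one near its upper end. If LPN with constant noise is hard, then no polynomial-time algorithm refutes a non-vanishing fraction of them.
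\end{abstract}

\section{Introduction}

Random constraint satisfaction problems (CSPs) are the usual testing ground for the question of whether NP-complete problems are hard on typical inputs. An instance has $n$ variables, which take values in a finite set $\Omega$ of spins, and $m$ constraints. A $K$-ary constraint consists of a constraint function $\psi:\Omega^K\to\{0,1\}$ and a tuple of $K$ variables. A solution is an assignment of spins under which every constraint evaluates to $1$. We work in the standard sparse model, with the notation of Gao and Morrison~\cite{GM}.

\begin{definition}
Let $\pi$ be a distribution on $K$-ary constraint functions over $\Omega$. The random instance $H_n(\pi,K,m)$ has a set $V$ of $n$ variables and $m$ independent constraints. Each has a constraint function drawn from $\pi$ and, independently, a uniformly random $K$-tuple of distinct variables.
\end{definition}

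Here $\Omega$, $K$ and $\pi$ do not depend on $n$. An event holds asymptotically almost surely (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

Much of the interest in these models comes from the experiments of~\cite{CKT,MSL}. The running time of complete solvers follows an easy--hard--easy pattern as $m/n$ grows, with its peak at the satisfiability threshold. There is now extensive evidence that some random CSPs are intractable, including lower bounds for resolution~\cite{CS} and for sums of squares~\cite{KMOW}, and the shattering of the solution space~\cite{AC}. This evidence concerns restricted classes of algorithms. When hardness for all efficient algorithms is needed, it is taken as a hypothesis, as in the work of Feige~\cite{Feige}, Goldreich~\cite{Goldreich} and Alekhnovich~\cite{Alekhnovich}; see~\cite{Applebaum} for a survey.

The models closest to ours are random $k$-XORSAT and its uniquely extendable (UE) generalisations. A constraint is UE if the values of all but one of its variables determine exactly one satisfying value of the remaining variable. The threshold for random $k$-XORSAT is as follows.

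\begin{theorem}[\cite{DM,DGMMPR,PS}]\label{thm:xorsat}
Fix $k\ge3$. Let $\rho_{k,d}$ be the largest solution in $[0,1]$ of $x=1-\exp(-dx^{k-1})$, and let
\[
\Delta(d)=\rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k,\qquad d_k=\inf\{d>0:\Delta(d)<0\}.
\]
Then the satisfiability threshold of random $k$-XORSAT is at $m/n=d_k/k$.
\end{theorem}

Gaussian elimination solves $k$-XORSAT at every density. Connamacher and Molloy~\cite{CM} wanted a model with an exactly known threshold at which the instances are difficult, and they introduced random UE-SAT for this purpose. For arity three and four spins they located the threshold and proved an exponential lower bound for resolution. The same threshold holds for linear equations over finite fields~\cite{ACGM}, and Gao and Morrison~\cite{GM} extended it to commutative reducible UE constraints. They did so by showing that such constraints are equations over an abelian group, so these instances are again solved by linear algebra.

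This paper addresses the question that motivated UE-SAT. Can a random CSP be \emph{proved} hard at its threshold, under an assumption that is not itself about sparse random instances? We need two definitions.

\begin{definition}
A refuter is an algorithm that outputs either ``unsatisfiable'' or ``don't know'', and never outputs ``unsatisfiable'' on a satisfiable instance. It refutes an instance if it outputs ``unsatisfiable''.
\end{definition}

Any complete solver, stopped after a prescribed number of steps, is a refuter.

\begin{definition}[Learning parity with noise]
Let $G\in\FF_2^{M\times N}$ and $s\in\FF_2^N$ be uniformly random, and let $e\in\FF_2^M$ have independent entries, each equal to $1$ with probability $\eta=\eta(N)\in(0,1/2)$. The hypothesis $\LPN(\eta)$ states that, whenever $M$ is polynomially bounded in $N$, every family of polynomial-size circuits has advantage $o(1)$ in distinguishing $(G,Gs+e)$ from a uniformly random pair $(G,g)$.
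\end{definition}

This is the decoding problem for a dense random linear code. It is a basic assumption of cryptography~\cite{BFKL}, and for constant $\eta$ the best known algorithms take time $2^{N^{1-o(1)}}$~\cite{BKW}.

Earlier reductions do not reach the model $H_n(\pi,K,m)$. Bangachev, Bresler, Tiegel and Vaikuntanathan~\cite{BBTV} reduce LPN in dimension roughly $k\log n$ to noisy random equations with $k$ variables each. Their lower bounds are therefore superpolynomial only when the arity grows with $n$. Bresler and Harbuzova~\cite{BH} give reductions among noisy $k$-XOR problems and tensor PCA. Applebaum, Ishai and Kushilevitz~\cite{AIK} derive pseudorandom generators of constant locality from the hardness of decoding, but the underlying hypergraph is built by the reduction and is far from uniformly random. The average-case complete colouring problem of Venkatesan and Levin~\cite{VL} is posed on dense random digraphs and has a global constraint.

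\subsection{Main results}

Throughout, $k$ is a sufficiently large absolute constant, and we write $\gamma=d_k/k$ and $\rho=\rho_{k,d_k}$. Fix an integer $j\ge1$. Definition~\ref{def:pi} below gives a distribution $\pi$ on $(k+1)$-ary constraint functions over a finite spin set. We let
\begin{equation}\label{eq:m}
\alpha=\gamma+\frac{\gamma}{\rho}+1+\frac j2,\qquad m=\Big\lfloor\big(1-\lambda n^{-1/(j+2)}\big)\alpha n\Big\rfloor,\qquad H_n=H_n(\pi,k+1,m).
\end{equation}
Our first theorem shows that $\alpha$ is the satisfiability threshold, and that the model is hard throughout its transition window and easy on both sides.

\begin{theorem}\label{thm:main}
Let $H_n$ be as in~\eqref{eq:m}.
\begin{enumerate}[(a)]
\item If $\lambda=\lambda(n)\to\infty$, then a randomised polynomial-time algorithm a.a.s.\ finds a solution of $H_n$.
\item If $\limsup\lambda(n)<0$, then a polynomial-time refuter a.a.s.\ refutes $H_n$.
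\item For fixed $\lambda>0$, let $p(\lambda)=\liminf_{n\to\infty}\pr[H_n\text{ is unsatisfiable}]$. Then $p(\lambda)>0$, and $p(\lambda)\to1$ as $\lambda\to0$.
\item Suppose that $\LPN(\eta)$ holds for every constant $\eta\in(0,1/2)$. Then for every fixed $\lambda>0$, every polynomial-size refuter refutes $H_n$ with probability $o(1)$.
\end{enumerate}
\end{theorem}

The window has width of order $n^{1-1/(j+2)}$, which exceeds $n^{1-\delta}$ for large $j$. To our knowledge, this is the first fixed distribution $\pi$ for which refuting $H_n(\pi,K,m)$ is shown to be hard under a standard assumption on a dense problem. Parts (a)--(c) are unconditional.

If the noise rate tends to zero, however slowly, we obtain instances that are a.a.s.\ unsatisfiable and yet cannot be told apart from satisfiable ones.

\begin{theorem}\label{thm:planting}
Suppose that $\LPN(\eta)$ holds for some $\eta=\eta(N)$ with $\eta\to0$ and $\eta N\to\infty$. Then there is $m=(\alpha-o(1))n$ such that the following hold.
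\begin{enumerate}[(a)]
\item $H_n(\pi,k+1,m)$ is a.a.s.\ unsatisfiable.
\item Given the parameters, one can sample in polynomial time an instance $\Psi_n$ and, a.a.s., a solution of it, such that polynomial-size circuits have advantage $o(1)$ in distinguishing $\Psi_n$ from $H_n(\pi,k+1,m)$.
\end{enumerate}
Consequently, polynomial-size circuits refute $H_n(\pi,k+1,m)$, or find a solution of $\Psi_n$, only with probability $o(1)$.
\end{theorem}

\begin{remark}
The constraints are designed for the reduction, and they are not UE. Our theorems therefore do not settle the complexity of the particular model of Connamacher and Molloy. The hardness in Theorem~\ref{thm:main} concerns refutation, and hence complete solvers. It says nothing about algorithms that only search for solutions of the satisfiable instances in the window.
\end{remark}

\subsection{An overview of the proofs}

We first define the constraints. Let $\Omega$ be the set of tuples
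\[
(x,y,z,w,f^1,\ldots,f^j)\in\FF_2^3\times\FF_3^{j+1}
\]
in which $f^i=0$ implies $f^{i+1}=0$ for all $i<j$. For $j=1$ there are $72$ spins. We regard an assignment as a collection of vectors $x,y,z,w,f^1,\ldots,f^j$ indexed by $V$, called layers. For a constraint on $(v_0,v_1,\ldots,v_k)$, we call $(v_1,\ldots,v_k)$ its \emph{tuple}, and we write $\Sigma x=x_{v_1}+\cdots+x_{v_k}$, and similarly $\Sigma y$ and $\Sigma z$.

\begin{definition}\label{def:pi}
There are the following types of constraints.
\begin{enumerate}[(i)]
\item A \emph{seed constraint} (weight $\gamma$) has parameters $b,b'\in\FF_2$ and $\chi\in\{\pm1\}^k$. It requires $\Sigma x=b$, $\Sigma z=b'$, and the following \emph{joker condition}: the number of nonzero terms among $\chi_1w_{v_1},\ldots,\chi_kw_{v_k}$ is not $1$, and the nonzero terms are all equal.
\item A \emph{coupled constraint} (weight $\gamma/\rho$) has parameters $b,c\in\FF_2$. It requires that $w_{v_0}\ne0$ or $\Sigma y=b+cx_{v_0}$.
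\item A \emph{clause} (weight $1$) has parameters $\beta,\beta'\in\FF_2$. It requires that $f^j_{v_0}\ne0$ or $\Sigma y=\beta$ or $\Sigma z=\beta'$.
\item For each $1\le i\le j$, a \emph{flag constraint of level $i$} (weight $1/2$) requires $f^i_{v_1}=\chi f^i_{v_2}$. Here $\chi\in\{\pm1\}$ is a parameter if $i=1$, and $\chi=1$ if $i\ge2$.
\end{enumerate}
The weights add up to $\alpha$. The distribution $\pi$ picks a type with probability proportional to its weight, and picks the parameters independently and uniformly.
\end{definition}

It is convenient to use a Poisson version of the model. Let $\Phi(\sigma)$ have a Poisson number of independent constraints, with mean $(1-\sigma)\alpha n$. Each has a constraint function drawn from $\pi$, a uniformly random tuple of $k$ distinct variables, and an \emph{independent} uniformly random variable $v_0$. Constraints of different types are then independent. We call $\sigma=\sigma(n)>0$ \emph{admissible} if $\sigma=o(1)$ and $\sigma=\Omega(n^{-2/5})$.

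Let $\Gamma_i$ be the multigraph whose edges are the pairs $v_1v_2$ of the flag constraints of level $i$. Let $A_1$ be the union of those components of $\Gamma_1$ which contain a cycle whose signs multiply to $-1$. For $i\ge2$, let $A_i$ be the union of the components of $\Gamma_i$ that meet $A_{i-1}$. Every solution has $f^i=0$ on $A_i$.

The weights make the XORSAT systems on $x$, $y$ and $z$, and all the graphs $\Gamma_i$, critical at $\sigma=0$. On their 2-cores the three systems leave $O(\sigma n)$ degrees of freedom. The flags switch on about $|A_j|$ clauses, and $|A_j|$ has order $\sigma^{-(j+1)}$. These two quantities balance when $\sigma$ has order $n^{-1/(j+2)}$, which explains the location of the window.

\begin{theorem}\label{thm:unsat}
If $\sigma$ is admissible, then $\pr[\Phi(\sigma)\text{ is satisfiable and }|A_j|\ge20\sigma n]=o(1)$.
\end{theorem}

The main step is the following reduction.

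\begin{theorem}\label{thm:reduction}
Let $\sigma$ be admissible, let $1\le N\le n^{1/2}$, and let $\eta\in(0,1/2)$ satisfy $\sigma N=o(\eta)$. There is a randomised polynomial-time algorithm that maps $(G,g)\in\FF_2^{n\times N}\times\FF_2^n$ to an instance and has the following properties.
\begin{enumerate}[(a)]
\item If $(G,g)$ is uniformly random, then the output is distributed as $\Phi(\sigma)$.
\item If $(G,g)=(G,Gs+e)$ is an LPN instance with noise rate $\eta$, then with probability at least
\[
1-\frac{8\eta}{\sigma^{j+2}n}-o(1)
\]
the output is satisfiable, and a solution can be computed in polynomial time from $s$ and the run of the algorithm.
\end{enumerate}
\end{theorem}

Here and below we ignore the rounding error in sampling from $\pi$ and from Poisson distributions, which can be made $o(1)$ in total variation.

A single sparse constraint carries only $O(\log n)$ bits, so it cannot hold a row of $G$. We instead store $G$ in all the coupled constraints together. Once $x$ is given, the equations for $y$ depend linearly on the $\Theta(n)$ bits $c$. We show that these bits can be chosen, without changing their distribution, so that the sums $\Sigma y$ in the clauses run through the code generated by $G$ as $x$ runs through an $N$-dimensional space of solutions. The secret $s$ then satisfies every clause except those hit by the noise. The layer $z$ has enough freedom to satisfy the remaining clauses, rather like an error locator in algebraic decoding.

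The layer $w$ removes a side effect of the coupling. For a positive fraction of the variables $v_0$, the value $x_{v_0}$ can be altered by a local change, and this would hand extra freedom to $y$. We show that, up to a negligible error, these are exactly the variables at which $w$ can be nonzero. Their coupled constraints are thus switched off altogether, and the remaining ones form an ordinary random XORSAT system. Local changes of this kind were analysed in~\cite{AM,IKKM}, and we use the stopping sets of~\cite{DPTRU} to describe them.

\subsection{Open problems and future work}

Our reduction uses the fact that the variable $v_0$ of a coupled constraint takes no part in the sum $\Sigma y$. This is not possible for a UE constraint.

\begin{problem}
Is random UE-SAT hard to refute near $m/n=d_k/k$ under LPN, for some fixed distribution on UE constraints?
\end{problem}

We store $N$ bits for each clause that is switched on, and only $O(n)$ bits $c$ are available. Hence the method is limited to windows of width $o(n)$.

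\begin{problem}
Is there a fixed $\pi$ for which LPN implies hardness on an interval of densities of positive length? Is there one for which it implies that solutions are hard to find below the threshold?
\end{problem}

Section~\ref{sec:lemmas} collects three lemmas on the underlying hypergraphs. Theorems~\ref{thm:reduction} and~\ref{thm:unsat} are proved in Sections~\ref{sec:reduction} and~\ref{sec:unsat}, and Theorems~\ref{thm:main} and~\ref{thm:planting} are deduced in Section~\ref{sec:main}. Sections~\ref{sec:stopping} and~\ref{sec:flags} contain the proofs of the second and third lemmas.

\section{The underlying hypergraphs}\label{sec:lemmas}

Let $\theta=e^{-k/3}$ and $d\in[k-1,k+1]$. Since $k$ is large, the function
\[
\varphi(u)=\exp\big(-d(1-u)^{k-1}\big)
\]
maps $[0,1/(2k)]$ into $[0,e^{-d/2}]$ and has derivative at most $\theta$ on that interval. Its fixed point there is $1-\rho_{k,d}$. It follows that
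\begin{equation}\label{eq:rho}
1-\rho_{k,d}\le e^{-d/2},\qquad 0\le\frac{\partial}{\partial d}\rho_{k,d}\le2e^{-d/2},\qquad \Delta(d)=1-\frac dk+O(k^2e^{-k/2}).
\end{equation}
Differentiation gives $\Delta'(d)=-\rho_{k,d}^k/k$ in the interior of the range where $\rho_{k,d}>0$. Hence $d_k$ is a simple zero of $\Delta$, and we may assume that $|d_k-k|<1/2$ and $|\gamma-1|<0.01$.

Let $\HH(\tau)$ be the hypergraph on $V$ with a Poisson number of independent uniformly random edges of size $k$, the mean being $(1-\tau)\gamma n$. Its expected degree is $(1-\tau)d_k$. We identify edges with the rows of the incidence matrix over $\FF_2$. The 2-core is the largest subhypergraph of minimum degree at least $2$.

\begin{lemma}\label{lem:linear}
Let $|\tau|$ be admissible. The following hold a.a.s.
\begin{enumerate}[(a)]
\item The numbers $n^*$ and $m^*$ of vertices and edges in the 2-core of $\HH(\tau)$ satisfy $n^*\ge(1-1/(8k))n$ and $n^*-m^*=(\gamma\rho^k+o(1))\tau n$.
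\item If $\tau>0$, then the rows of $\HH(\tau)$ are linearly independent, even after $\lfloor\tau n/4\rfloor$ further uniformly random edges are added.
\item Among $2n$ independent uniformly random edges, no nonempty set of at most $\eps_0n$ rows has sum zero. Here $\eps_0=\eps_0(k)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=(1-\tau)d_k$ and $\nu=d\rho_{k,d}^{k-1}$. A.a.s.\ there are no repeated edges and all degrees are at most $\log n$. Since $d$ exceeds the threshold for the 2-core by a constant, Kim's theorem~\cite[Theorem~1.7]{Kim} applies. It shows that a.a.s., for all $2\le i\le\log n$, the 2-core has $ne^{-\nu}\nu^i/i!+O(\sqrt n\log n)$ vertices of degree $i$. Summing over $i$, we get
\[
n^*=(1-e^{-\nu}-\nu e^{-\nu})n+O(\sqrt n\log^3n),\qquad n^*-m^*=\Delta(d)n+O(\sqrt n\log^3n).
\]
Part (a) follows from~\eqref{eq:rho} and $\Delta'(d_k)=-\rho^k/k$.

Given its size, the 2-core is a uniformly random $m^*\times n^*$ binary matrix with row sums $k$ and column sums at least $2$. Pittel and Sorkin~\cite[Theorem~2]{PS} proved that if $\liminf m^*/n^*>2/k$ and $n^*-m^*\to\infty$, then such a system with a uniformly random right-hand side is a.a.s.\ solvable. A system with dependent rows is solvable for at most half of the right-hand sides, so the rows of the 2-core are a.a.s.\ independent. Any set of rows with sum zero lies in the 2-core, so all rows are independent. Apply this to $\HH(\tau/2)$, which a.a.s.\ arises from $\HH(\tau)$ by adding more than $\tau n/4$ random edges. This gives (b).

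For (c), note that $\ell$ rows with sum zero cover at most $u=\lfloor k\ell/2\rfloor$ vertices. The probability that such rows exist is at most
\[
\binom{2n}{\ell}\binom nu\Big(\frac un\Big)^{k\ell}\le\bigg(\frac{2en}{\ell}\Big(\frac{ek\ell}{2n}\Big)^{k/2}\bigg)^{\ell}.
\]
The sum of these bounds over $\ell\le\eps_0n$ is $o(1)$ when $\eps_0$ is small.
\end{proof}

Now consider $\Phi(\sigma)$. Let $H$ be the hypergraph formed by the tuples of the seed constraints, so that $H$ is distributed as $\HH(\sigma)$. Let $B$ be its incidence matrix and $C$ the vertex set of its 2-core. Obtain $\overline C$ from $C$ by repeatedly adding a vertex that is the only vertex of some edge outside the current set. We call $w\in\FF_3^V$ \emph{valid} if it satisfies all joker conditions.

\begin{lemma}\label{lem:joker}
Let $\sigma$ be admissible and $d=(1-\sigma)d_k$. There are sets $U^-,U^+\subseteq V$, determined by $H$, with the following property. The set $U^-$, and a valid $w$ whose support is $U^-$, can be computed in polynomial time. Moreover, a.a.s.
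\begin{enumerate}[(a)]
\item $U^-\subseteq U^+$, and both sets have size $(1-\rho_{k,d})n+o(\sigma n)\le n/(8k)$;
\item every valid $w$ has its support in $U^+$;
\item $V\setminus U^+\subseteq\overline C$;
\item every $x\in\ker B$ has either no ones or at least $n/(4k)$ ones outside $U^+$.
\end{enumerate}
\end{lemma}

Condition on $H$ satisfying (a), and let $U$ be either $U^-$ or $U^+$. The number of coupled constraints with $v_0\notin U$ is Poisson with mean $(1-\sigma)\gamma n(\rho_{k,d}+o(\sigma))/\rho$. By~\eqref{eq:rho},
\begin{equation}\label{eq:thinning}
\text{the tuples of these constraints form a copy of $\HH(\tau)$, where $0.9\sigma\le\tau\le1.1\sigma$.}
\end{equation}

\begin{lemma}\label{lem:flags}
Let $\sigma$ be admissible.
\begin{enumerate}[(a)]
\item $\ex|A_j|\le\sigma^{-(j+1)}$.
\item For all constants $D,\Lambda>0$ there is $q(D,\Lambda)>0$ such that, if $\sigma\le\Lambda n^{-1/(j+2)}$, then
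\[
\pr\big[|A_j|\ge Dn^{(j+1)/(j+2)}\big]\ge q(D,\Lambda)-o(1).
\]
For fixed $\Lambda$, we have $q(D,\Lambda)\to1$ as $D\to0$.
\end{enumerate}
\end{lemma}

We will always use the same choice of $w$ and of the flags when we construct a solution. Take $w$ from Lemma~\ref{lem:joker}. Let $f^i=0$ on $A_i$. Outside $A_i$, let $f^i=1$ if $i\ge2$, and let $f^1$ be a $\pm1$-valued solution of the flag constraints, which exists by the definition of $A_1$. As $A_1\subseteq\cdots\subseteq A_j$, these values are allowed in $\Omega$.

Let $R$ be the set of coupled constraints with $v_0\notin U^-$, and let $S$ be the set of clauses with $v_0\in A_j$. For a set $I$ of constraints, $B_I$ denotes the incidence matrix of their tuples. We write $v(a)$ for the variable $v_0$ of a constraint $a$. With the above choice, $(x,y,z)$ gives a solution if and only if
\begin{gather}
Bx=b,\qquad Bz=b',\qquad B_Ry=\big(b_a+c_ax_{v(a)}\big)_{a\in R},\label{eq:equations}\\
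(B_Sy)_a=\beta_a\quad\text{or}\quad(B_Sz)_a=\beta'_a\qquad\text{for every }a\in S.\label{eq:clauses}
\end{gather}
Here $b$ and $b'$ list the parameters of the seed constraints. Given $A_j$, the size of $S$ is Poisson with mean $(1-\sigma)|A_j|$. Hence
\begin{equation}\label{eq:S}
\ex|S|\le\sigma^{-(j+1)}.
\end{equation}

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

The algorithm starts by sampling $\Phi(\sigma)$ and computing $R$ and $S$. It then samples a matrix $X\in\FF_2^{V\times N}$ whose columns are independent uniformly random elements of $\ker B$. Write $X_v$ for the row of $X$ indexed by $v$. For $c\in\FF_2^R$, let $\Xi(c)\in\FF_2^{R\times N}$ be the matrix with rows $c_aX_{v(a)}$.

Let $T=(T_R\ \ T_S)$ be a matrix whose rows form a basis of the left kernel of $\binom{B_R}{B_S}$, and let $t$ be the number of its rows. If $B_R$ has independent rows, then no nonzero vector in this kernel vanishes on $S$. In that case $T_S$ has rank $t$, and $t\le|S|$.

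We call the sample \emph{good} if $|S|\le n$, both $B$ and $B_R$ have independent rows, and the linear map
\[
\FF_2^R\to\FF_2^{t\times N},\qquad c\mapsto T_R\,\Xi(c)
\]
is surjective. This can be tested in polynomial time. It does not depend on the parameters $c_a$ and $\beta_a$ of the sample.

If the sample is not good, the algorithm outputs it unchanged. Otherwise, it lets $G_S$ and $g_S$ consist of the first $|S|$ rows of $G$ and $g$, indexed by $S$, and it outputs the sample after the following two changes.
\begin{enumerate}[(i)]
\item Replace $(c_a)_{a\in R}$ by a uniformly random solution of
\begin{equation}\label{eq:steer}
T_R\,\Xi(c)=T_SG_S.
\end{equation}
\item Using the new $c$, find $x^0$ and $y^0$ with $Bx^0=b$ and $B_Ry^0=(b_a+c_ax^0_{v(a)})_{a\in R}$. Replace $(\beta_a)_{a\in S}$ by $B_Sy^0+g_S$.
\end{enumerate}

\begin{claim}\label{claim:good}
The probability that $|S|\le\sigma n/(8\eta)$ and the sample is not good is $o(1)$.
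\end{claim}

We first prove the theorem from this claim.

For (a), condition on $X$ and on all of a good sample except $(c_a)_{a\in R}$ and $(\beta_a)_{a\in S}$. Since $T_S$ has rank $t$, the matrix $T_SG_S$ is uniform in $\FF_2^{t\times N}$. Thus $c$ is a uniform element of a uniformly chosen fibre of a surjective linear map, and so it is uniform in $\FF_2^R$. The vector $g_S$ is uniform and independent of $c$ and $y^0$. Therefore the new $\beta$ is uniform and independent of $c$. The two changes preserve the conditional distribution, and (a) follows.

For (b), let $g=Gs+e$. By~\eqref{eq:S}, Markov's inequality and Claim~\ref{claim:good}, with probability at least $1-8\eta/(\sigma^{j+2}n)-o(1)$ the sample is good and $|S|\le\sigma n/(8\eta)$. Suppose this happens. Equation~\eqref{eq:steer} says that every column of $\binom{\Xi(c)}{G_S}$ is orthogonal to the left kernel of $\binom{B_R}{B_S}$. Hence there is $Y\in\FF_2^{V\times N}$ with
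\[
B_RY=\Xi(c),\qquad B_SY=G_S.
\]
Let $x=x^0+Xs$ and $y=y^0+Ys$. Then $Bx=b$, and for $a\in R$,
\[
(B_Ry)_a=b_a+c_ax^0_{v(a)}+c_aX_{v(a)}s=b_a+c_ax_{v(a)}.
\]
Moreover,
\[
B_Sy=B_Sy^0+G_Ss=\beta+e_S.
\]
So~\eqref{eq:clauses} holds for every clause outside $E=\{a\in S:e_a=1\}$.

By the Chernoff bound, a.a.s.\ $|E|\le\sigma n/4$. The set $E$ is determined by $e$, the flag constraints and the variables $v(a)$ of the clauses. It is thus independent of $H$ and of the tuples of the clauses. By Lemma~\ref{lem:linear}(b), the rows of $\binom{B}{B_E}$ are a.a.s.\ independent. We can then solve $Bz=b'$ and $B_Ez=(\beta'_a)_{a\in E}$ simultaneously. Now~\eqref{eq:equations} and~\eqref{eq:clauses} hold, and each step of the construction is linear algebra. This proves (b).

To prove Claim~\ref{claim:good} we need the following property of $X$.

\begin{claim}\label{claim:weight}
A.a.s., for every nonzero $u\in\FF_2^N$, the vector $Xu$ has at least $n/(4k)$ ones outside $U^-$.
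\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:good}]
By Lemma~\ref{lem:linear}(b) and~\eqref{eq:thinning}, a.a.s.\ $B$ and $B_R$ have independent rows. If $|S|\le\sigma n/(8\eta)$, then $|S|N=o(n)$, since $\sigma N=o(\eta)$. In particular, a.a.s.\ $|R|+|S|\le2n$. Given $R$ and $S$, the rows of $\binom{B_R}{B_S}$ are independent uniformly random edges. By Lemma~\ref{lem:linear}(c), we may therefore assume that every nonzero vector in the row space of $T$ has at least $\eps_0n/2$ ones in $R$.

Condition on $H$, $X$, $R$, $S$ and all tuples, and assume that these properties and the conclusion of Claim~\ref{claim:weight} hold. This determines $T$. The variables $v(a)$, $a\in R$, remain independent and uniform in $V\setminus U^-$.

Let $T_a$ denote the column of $T$ indexed by $a$. If $c\mapsto T_R\,\Xi(c)$ is not surjective, then some nonzero $P\in\FF_2^{t\times N}$ is orthogonal to its image. This means that
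\begin{equation}\label{eq:orthogonal}
X_{v(a)}P^{\top}T_a=0\qquad\text{for all }a\in R.
\end{equation}
Fix $P\ne0$. Some row of $P^\top T$ is a nonzero vector in the row space of $T$, so $P^\top T_a\ne0$ for at least $\eps_0n/2$ constraints $a\in R$. By Claim~\ref{claim:weight} with $u=P^\top T_a$, each of these violates~\eqref{eq:orthogonal} with probability at least $1/(4k)$, independently of the others. A union bound over $P$ shows that the map fails to be surjective with probability at most
\[
2^{tN}\exp\big(-\eps_0n/(8k)\big)=o(1),
\]
because $tN\le|S|N=o(n)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:weight}]
Add $\lfloor\sigma n/4\rfloor$ uniformly random edges to $H$. By Lemma~\ref{lem:joker}(a), each avoids $U^+$ with probability at least $7/8$, so a.a.s.\ at least $\sigma n/9$ of them do. By Lemma~\ref{lem:linear}(b), these are a.a.s.\ linearly independent as functionals on $\ker B$. They involve only coordinates outside $U^+$. Hence, a.a.s., the restriction of $\ker B$ to $V\setminus U^+$ has dimension at least $\sigma n/9$.

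For fixed $u\ne0$, the vector $Xu$ is uniform in $\ker B$, so it vanishes outside $U^+$ with probability at most $2^{-\sigma n/9}$. Since $N=o(\sigma n)$, a.a.s.\ this happens for no $u\neq 0$. The claim follows from Lemma~\ref{lem:joker}(a,d).
\end{proof}

\section{Proof of Theorem~\ref{thm:unsat}}\label{sec:unsat}

Let $H'$ be the hypergraph formed by the tuples of the coupled constraints with $v_0\notin U^+$, and let $C'$ be the vertex set of its 2-core. Let $m^*$ and $m'$ be the numbers of edges in the 2-cores of $H$ and $H'$. By Lemma~\ref{lem:linear}(a) and~\eqref{eq:thinning}, a.a.s.
\begin{equation}\label{eq:slack}
2(|C|-m^*)+(|C'|-m')\le4\sigma n,\qquad|C\cap C'|\ge\Big(1-\frac1{4k}\Big)n.
\end{equation}
Let $S'$ be the set of clauses in $S$ whose tuple lies in $C\cap C'$. The clauses are independent of $A_j$, $C$ and $C'$, and a random tuple lies in $C\cap C'$ with probability at least $3/4$. So, up to an event of probability $o(1)$, the inequality $|A_j|\ge20\sigma n$ implies $|S'|\ge10\sigma n$.

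Now expose the whole instance except for the bits $b,b'$ of the seed constraints in the 2-core of $H$, the bits $b$ of the coupled constraints in the 2-core of $H'$, and the bits $\beta,\beta'$ of the clauses. We may assume that~\eqref{eq:slack} and the conclusions of Lemma~\ref{lem:joker} hold, and that $|S'|\ge10\sigma n$. None of these events depends on the unexposed bits.

In any solution, $w$ vanishes outside $U^+$ by Lemma~\ref{lem:joker}(b), and $f^j$ vanishes on $A_j$. Hence the equation $\Sigma y=b+cx_{v_0}$ holds for every edge of $H'$, and~\eqref{eq:clauses} holds for every $a\in S'$. Fix an order in which $\overline C$ is built from $C$. The edges used are outside the 2-core, so their right-hand sides have been exposed. Thus $x|_C$ determines $x$ on $\overline C$. By Lemma~\ref{lem:joker}(c), it determines $x_{v_0}$ for every edge of $H'$.

Fix a triple $(x|_C,\,z|_C,\,y|_{C'})$. It satisfies the equations in the 2-core of $H$ with probability $4^{-m^*}$, those in the 2-core of $H'$ with probability $2^{-m'}$, and the clauses in $S'$ with probability $(3/4)^{|S'|}$. These three events are independent. The expected number of triples for which all three occur is
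\[
4^{|C|-m^*}\,2^{|C'|-m'}\,(3/4)^{|S'|}\le\big(16\,(3/4)^{10}\big)^{\sigma n}=o(1).
\]
The theorem follows from Markov's inequality.\qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:planting}}\label{sec:main}

Let $\sigma=\lambda n^{-1/(j+2)}$, so that $m=\lfloor(1-\sigma)\alpha n\rfloor$, and let $\sigma^\pm=\sigma\pm n^{-0.45}$. Call a constraint \emph{proper} if $v_0$ is not in its tuple. This has probability $1-k/n$ for every type, and a constraint conditioned to be proper is distributed as a constraint of $H_n$. Concentration of the Poisson distribution gives the following.
\begin{enumerate}[(P1)]
\item A.a.s.\ $\Phi(\sigma^-)$ has at least $m$ proper constraints. Given this, the first $m$ of them are distributed as $H_n$.
\item The event that all constraints of $\Phi(\sigma^+)$ are proper has probability bounded away from zero. Conditioned on it, $\Phi(\sigma^+)$ can be coupled with $H_n$ so that it is a.a.s.\ a subinstance of $H_n$.
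\end{enumerate}
Events of probability $o(1)$ still have probability $o(1)$ under the conditioning in (P2).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), let $\sigma_0=\min\{\sigma/2,n^{-1/(j+3)}\}$. This is admissible, and $\sigma_0^{j+2}n\to\infty$. The algorithm samples $\Phi(\sigma_0)$, which a.a.s.\ has at least $m$ proper constraints, and replaces the first $m$ of them by the input. This does not change the distribution, so it suffices to solve $\Phi(\sigma_0)$. By~\eqref{eq:S}, a.a.s.\ $|S|=o(\sigma_0n)$. By Lemma~\ref{lem:linear}(b) and~\eqref{eq:thinning}, a.a.s.\ each of $\binom{B}{B_S}$ and $B_R$ has independent rows. Gaussian elimination then finds $x$, $y$ and $z$ satisfying~\eqref{eq:equations} and $B_Sz=\beta'$, and this gives a solution.

For (b), the refuter tests whether $Bz=b'$ is solvable. By monotonicity we may assume that $\lambda<0$ is fixed. By Lemma~\ref{lem:linear}(a), the 2-core of the seed constraints of $\Phi(\sigma^+)$ a.a.s.\ has $m^*-n^*\to\infty$. Its equations have $2^{n^*-m^*}$ solutions in expectation, so a.a.s.\ they have none. Now apply (P2).

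For (c), note that under the conditioning in (P2) the flag constraints are distributed as in $\Phi(\sigma^++O(1/n))$. Also $20\sigma^+n\le40\lambda n^{(j+1)/(j+2)}$ for large $n$. By Theorem~\ref{thm:unsat} and Lemma~\ref{lem:flags}(b),
\[
p(\lambda)\ge q\big(40\lambda,\,2\max\{\lambda,1\}\big).
\]
This is positive, and it tends to $1$ as $\lambda\to0$.

For (d), fix a constant $\eta\in(0,1/2)$ and let $N=\lceil n^{1/(2j+4)}\rceil$. Then $n$ is polynomial in $N$, and $\sigma N=O(1/N)=o(\eta)$. Given $(G,g)$, apply Theorem~\ref{thm:reduction} with $\sigma^-$, keep the first $m$ proper constraints, and run the refuter on them. If $(G,g)$ is uniform, then by (P1) the refuter receives an instance within total variation distance $o(1)$ of $H_n$. If $(G,g)$ is an LPN instance, then it receives an unsatisfiable instance with probability at most $8\eta\lambda^{-(j+2)}+o(1)$, and it cannot refute any other. Therefore $\LPN(\eta)$ implies that
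\[
\pr[H_n\text{ is refuted}]\le8\eta\lambda^{-(j+2)}+o(1).
\]
As $\eta$ can be taken arbitrarily small, (d) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planting}]
Let $N=\lceil n^{1/(2j+4)}\rceil$ and $\lambda=\eta(N)^{1/(j+3)}$, and define $m$ by~\eqref{eq:m}. Since $\lambda\to0$, part (a) follows from Theorem~\ref{thm:main}(c) and monotonicity in $m$.

For large $n$ we have $\lambda\ge N^{-1/(j+3)}$. Hence $\sigma=\Omega(n^{-3/8})$, and $\sigma^-$ is admissible. Also $\sigma N=O(1/N)=o(\eta)$. To obtain $\Psi_n$, sample an LPN instance, apply Theorem~\ref{thm:reduction} with $\sigma^-$, and keep the first $m$ proper constraints. The sampler knows $s$, so it obtains a solution with probability $1-O(\eta\lambda^{-(j+2)})-o(1)=1-o(1)$. On a uniform pair $(G,g)$ the same procedure produces $H_n$, up to total variation distance $o(1)$. So (b) follows from $\LPN(\eta)$.

Finally, a circuit that refutes $H_n$, or solves $\Psi_n$, with non-vanishing probability would distinguish the two distributions.
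\end{proof}

\section{Stopping sets and the proof of Lemma~\ref{lem:joker}}\label{sec:stopping}

A set $W\subseteq V$ is a \emph{stopping set} if no edge of $H$ meets it in exactly one vertex. We apply the words connected, component and acyclic to $W$ by means of the bipartite incidence graph between $W$ and the edges that meet it. The components of a stopping set are stopping sets. The support of a valid $w$, or of a vector in $\ker B$, is a stopping set.

Call a stopping set \emph{small} if it has at most $n/(2k)$ vertices, and let $U^+$ be the union of all small connected stopping sets. Let $U=V\setminus\overline C$. This is a stopping set. It contains every stopping set disjoint from $C$, since the construction of $\overline C$ cannot enter such a set. Let $U^-$ be the union of the acyclic components of $U$.

The set $U^-$ can be computed in polynomial time. To find a valid $w$ with support $U^-$, put $w=1$ at one vertex of each component and propagate the signs through the joker conditions. No conflict arises, because the component is acyclic.

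By Lemma~\ref{lem:linear}(a), a.a.s.\ $|U|\le n-|C|\le n/(8k)$. In that case all components of $U$ are small, and
\[
U^-\subseteq U\subseteq U^+.
\]
This proves (c) and the inclusion in (a). For the rest, let $L=\lceil6k^{-1}\log n\rceil$, and for $W\subseteq V$ let
\[
\omega(W)=\sum_h\max\{|h\cap W|-1,0\},
\]
where $h$ ranges over the edges of $H$.

\begin{claim}\label{claim:gap}
A.a.s.\ every small connected stopping set has at most $L$ vertices.
\end{claim}

\begin{proof}
Fix $W$ with $|W|=\ell\le n/(2k)$. The number of edges meeting $W$ in exactly one vertex is Poisson with mean at least $d\ell/2$, and it is independent of $\omega(W)$. If $W$ is connected, then $\omega(W)\ge\ell-1$.

For $i\geq 2$, the number of edges with exactly $i$ vertices in $W$ is Poisson with mean at most $d\ell\binom{k-1}{i-1}(\ell/n)^{i-1}$. If $\zeta=n/(k^2\ell)\ge1$, it follows that
\[
\ex\,\zeta^{\omega(W)}\le\exp\Big(d\ell\big((1+k^{-2})^{k-1}-1\big)\Big)\le e^{2\ell}.
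\]
Hence $\pr[\omega(W)\ge\ell-1]\le e^{2\ell}(k^2\ell/n)^{\ell-1}$, and this bound is trivial when $\zeta<1$. The expected number of connected stopping sets of size $\ell$ is thus at most
\[
\Big(\frac{en}{\ell}\Big)^{\ell}e^{2\ell}\Big(\frac{k^2\ell}{n}\Big)^{\ell-1}e^{-d\ell/2}\le n\big(e^3k^2e^{-d/2}\big)^\ell\le n\theta^\ell.
\]
Since $\theta^L\le n^{-2}$, the sum over $\ell>L$ is $o(1)$.
\end{proof}

\subsection{Proof of parts (a) and (d)}

The \emph{ball} of $v$ consists of $v$ and all edges that contain a vertex at distance at most $L-1$ from $v$. Call $v$ \emph{free} if its ball is acyclic and $v$ lies in a connected stopping set all of whose vertices are at distance at most $L-1$ from $v$. This property is determined by the ball.

An acyclic stopping set $W$ is disjoint from $C$. Indeed, in the incidence graph between $W\cap C$ and the edges of the 2-core that meet it, all degrees are at least $2$, so this graph is empty or contains a cycle. Hence every free vertex $v$ lies in $U$. By Claim~\ref{claim:gap}, we may assume that the component of $U$ containing $v$ has at most $L$ vertices. It then lies in the ball of $v$ and is acyclic, so $v\in U^-$. By Claim~\ref{claim:gap} again, every vertex of $U^+$ with an acyclic ball is free. Therefore, a.a.s.,
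\begin{equation}\label{eq:sandwich}
\{\text{free vertices}\}\subseteq U^-\subseteq U^+\subseteq\{\text{free vertices}\}\cup\{\text{vertices whose ball has a cycle}\}.
\end{equation}

Consider the Galton--Watson hypertree in which each vertex has a Poisson number of child edges with mean $d$, each containing $k-1$ new vertices. Let $u_i$ be the probability that the root lies in a connected stopping set within distance $i-1$ of the root. This happens if and only if every child edge contains a child with the corresponding property for $i-1$. So $u_0=0$ and $u_i=\varphi(u_{i-1})$, which gives
\[
|u_L-(1-\rho_{k,d})|\le\theta^L\le n^{-2}.
\]

The number of vertices in the first $L$ generations has second moment $O(k^{4L})$, which is $O(n^{0.05})$ because $k$ is large. Explore the balls of two given vertices in breadth-first order. When $r$ vertices have been found, the next step can be coupled with the branching process with failure probability $O(r/n)$. So the two balls agree with two independent copies of the hypertree, truncated at depth $L$, with probability $1-O(n^{-0.9})$.

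It follows that the expected number of balls with a cycle is $O(n^{0.1})$. It also follows that the number of free vertices has mean $(1-\rho_{k,d})n+O(n^{0.1})$ and variance $O(n^{1.1})$. By Chebyshev's inequality and~\eqref{eq:sandwich}, a.a.s.\ $|U^\pm|=(1-\rho_{k,d})n+o(n^{3/5})$. Together with~\eqref{eq:rho} this proves (a).

If $x\in\ker B$ has a one outside $U^+$, then some component of its support is not small. This component has at least $n/(2k)-|U^+|\ge n/(4k)$ vertices outside $U^+$, which proves (d).

\subsection{Proof of part (b)}

The expected number of vertices of degree less than $k/2$ is $e^{-\Omega(k)}n$, and by Chebyshev's inequality there are a.a.s.\ at most $n/(4k)$ of them. Condition on such an $H$. Every stopping set $W$ of size $\ell>n/(2k)$ then satisfies
\[
\omega(W)\ge\frac12\sum_{v\in W}\deg v\ge\frac{k\ell}8.
\]
A fixed $w$ with support $W$ is valid with probability $2^{-\omega(W)}$ over the signs $\chi$. So the expected number of valid $w$ whose support has more than $n/(2k)$ vertices is at most
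\[
\sum_{\ell>n/(2k)}\binom n\ell2^\ell2^{-k\ell/8}\le\sum_{\ell>n/(2k)}\big(4ek\,2^{-k/8}\big)^\ell=o(1).
\]
Thus a.a.s.\ the support of every valid $w$ is a small stopping set. All its components then lie in $U^+$.\qed

\section{Flagged variables and the proof of Lemma~\ref{lem:flags}}\label{sec:flags}

The multigraphs $\Gamma_i$ are independent. In each of them, every pair of vertices is joined by a Poisson number of edges with mean $\mu=(1-\sigma)/(n-1)\le1/n$.

\subsection{Proof of part (a)}

If $v\in A_1$, then $\Gamma_1$ contains a path of some length $\ell\ge1$ starting at $v$, together with a further edge from its last vertex to an earlier one. Hence
\[
\ex|A_1|\le n\sum_{\ell\ge1}(n-1)^\ell\mu^{\ell+1}\ell\le\sum_{\ell\ge1}\ell(1-\sigma)^\ell\le\sigma^{-2}.
\]
Counting paths in the same way, the component of a given vertex in $\Gamma_i$ has expected size at most $\sum_{\ell\ge0}(1-\sigma)^\ell=1/\sigma$. So $\ex|A_i|\le\ex|A_{i-1}|/\sigma$, and (a) follows.

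\subsection{Proof of part (b)}

Adding edges can only enlarge $A_j$, so we may assume that $\sigma=\Lambda n^{-1/(j+2)}$. Define
\[
r_j=Dn^{(j+1)/(j+2)},\qquad\kappa=2\sigma+\frac{r_j}n=\Big(2+\frac D\Lambda\Big)\sigma,\qquad r_{i-1}=2\kappa r_i\quad(2\le i\le j).
\]
Then $r_1=a\sigma^{-2}$, where $a=D\Lambda^{j+1}(4+2D/\Lambda)^{j-1}$. Note that $a\to0$ as $D\to0$. Part (b) is implied by the following two claims.

\begin{claim}\label{claim:first}
$\pr[|A_1|\ge r_1]\ge q-o(1)$, where $q=q(D,\Lambda)>0$ tends to $1$ as $D\to0$.
\end{claim}

\begin{claim}\label{claim:spread}
For $2\le i\le j$, we have $\pr[|A_{i-1}|\ge r_{i-1}\text{ and }|A_i|<r_i]=o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:first}]
Let $Z_\ell$ count the components of $\Gamma_1$ that are simple unicyclic graphs on $\ell$ vertices and whose cycle has sign $-1$. Let $a'=\max\{2a,1\}$, and let $Z$ be the sum of $Z_\ell$ over $a\sigma^{-2}\le\ell\le a'\sigma^{-2}$. If $Z>0$, then $|A_1|\ge r_1$.

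There are $(\sqrt{\pi/8}+o(1))\ell^{\ell-1/2}$ connected unicyclic graphs on $\ell$ labelled vertices~\cite{Renyi}. By Stirling's formula, uniformly over the given range of $\ell$,
\begin{align*}
\ex Z_\ell&=\frac12\binom n\ell\Big(\sqrt{\pi/8}+o(1)\Big)\ell^{\ell-1/2}\mu^\ell\exp\Big(-\mu\Big(\ell n-\frac{\ell(\ell+1)}2\Big)\Big)\\
&=\frac{1+o(1)}{8\ell}\exp\Big(O\Big(\sigma^2\ell+\frac{\sigma\ell^2}n+\frac{\ell^3}{n^2}\Big)\Big).
\end{align*}
Since $\sigma^3n\ge\Lambda^3$, the last exponent is bounded in terms of $a'$ and $\Lambda$. Hence $\ex Z\ge\xi$ for large $n$, where $\xi=\xi_0\log(a'/a)$ and $\xi_0>0$ depends only on $a'$ and $\Lambda$.

The expected number of ordered pairs of distinct such components, of sizes $\ell$ and $\ell'$, is
\[
\ex Z_\ell\,\ex Z_{\ell'}\,\frac{\binom{n-\ell}{\ell'}}{\binom n{\ell'}}\,e^{\mu\ell\ell'}\le\ex Z_\ell\,\ex Z_{\ell'},
\]
because the ratio of binomial coefficients is at most $e^{-\ell\ell'/n}$ and $\mu\le1/n$. Thus $\ex Z^2\le(\ex Z)^2+\ex Z$, and the Cauchy--Schwarz inequality gives $\pr[Z>0]\ge\xi/(1+\xi)$. As $D\to0$, we eventually have $a'=1$, and then $\xi\to\infty$.
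\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:spread}]
Condition on $A_{i-1}$ with $|A_{i-1}|\ge r_{i-1}$, and explore $\Gamma_i$ from $A_{i-1}$, processing one vertex at a time. As long as fewer than $r_i$ vertices have been found, the numbers of new vertices found in successive steps dominate independent binomial variables $\xi_1,\xi_2,\ldots$ with parameters $n-\lceil r_i\rceil$ and $1-e^{-\mu}$. These have mean at least $1-\kappa$ and variance at most $1$.

If $|A_i|<r_i$, then the exploration stops after some number $\ell<r_i$ of steps, and $\sum_{h\le\ell}(\xi_h-1)\le-r_{i-1}$. The mean of this sum is at least $-\kappa r_i=-r_{i-1}/2$. By Kolmogorov's maximal inequality, the probability of this event is at most
\[
\frac{4r_i}{r_{i-1}^2}=\frac2{\kappa r_{i-1}}\le\frac2{\kappa r_1}=O(\sigma)=o(1).\qedhere
\]
\end{proof}

\end{document}
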